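# Testing for Brownian motion in high-frequency data: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aït-Sahalia and Jacod constructed two tests for deciding whether a discretely observed Itô semimartingale has a continuous martingale part. We give a short, self-contained proof of their six theorems. One pathwise inequality compares increments with jumps, for counts and for truncated powers, and at both orders of precision needed. One weak convergence argument in $L^2$ gives both stable central limit theorems. For the second test, the proof also removes one hypothesis and relaxes another.

## 1. Introduction

This paper returns to the asymptotic theory of two tests due to Aït-Sahalia and Jacod [2]. An Itô semimartingale $X$ is recorded on a grid of mesh $\Delta_n\to0$ in a fixed interval $[0,T]$, and one asks whether a Brownian motion contributes to the path. The first test takes its presence as the null hypothesis, and the second takes its absence. Each comes with a law of large numbers, a central limit theorem, and a statement on level and power.

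The proofs in [2] rest on several other papers. The law of large numbers and the central limit theorem for power variations come from [11] and [12]. The comparison of truncated powers of increments with powers of jumps comes from the companion work [3]. The limit theorems for the number of large increments come from [1], and a further argument is needed to make them hold jointly with the others. The tests are also treated in the monograph [5]. Counts of large increments are studied further in [4] and, after smoothing, in [7]. The tests in [8, 14, 15] address the same question with different statistics.

We use none of these results, and no martingale central limit theorem. The main step is to split the jumps at a level $w$ well below the truncation level. An exponential inequality shows that, once the jumps larger than $w$ are removed, *all* increments are at most $2w\log(1/\Delta_n)$, with probability tending to one. On this event, comparing increments with jumps is a deterministic matter. In particular, we never estimate the joint law of a large jump and the rest of the increment containing it. One choice of $w$ gives the laws of large numbers driven by the jumps, and another gives the precision required by the central limit theorem.

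The ingredients have precedents. Splitting the jumps and applying a concentration inequality to the small ones is standard in small-time expansions for Lévy processes [9, 19]. Sorting intervals by their number of jumps, and setting aside the jumps close to the threshold, already occurs in the proof of Lemma 7 of [2]. Uniform bounds on Brownian increments underlie Mancini's threshold method [16]. Our treatment of the continuous part is a condensed form of the linearization and parity argument of [6]. The factorization of characteristic functions goes back to McLeish [17]; for its relation to stable convergence see [10, Chapter 3] and [18]. What we add is the single comparison in Proposition 1, and the resulting short route to all six theorems.

Section 2 recalls the model, Section 3 states the results, and Section 4 contains the proofs. The statistics are unchanged, so we refer to [2] for simulations and empirical work.

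## 2. The model

On a filtered space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$, let
$$
X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s+\int_0^t\!\!\int_{|x|\le1}x\,(\mu-\nu)(ds,dx)+\int_0^t\!\!\int_{|x|>1}x\,\mu(ds,dx).
$$
Here $W$ is a Brownian motion, and $\mu$ is the jump measure of $X$, with compensator $\nu(dt,dx)=dt\,F_t(dx)$. The two assumptions are those of [2].

**Assumption 1.** The process $b$ is locally bounded and $\sigma$ is càdlàg. For constants $0\le\beta''\le\beta'<\beta<2$ and a locally bounded process $L\ge1$, we have $F_t=F_t'+F_t''$, where
$$
F_t'(dx)=\frac{\beta\,(1+|x|^{\beta-\beta'}\vartheta(t,x))}{|x|^{1+\beta}}\Big(a_t^+1_{\{0<x\le z_t^+\}}+a_t^-1_{\{-z_t^-\le x<0\}}\Big)dx .
$$
The coefficients $a^\pm\ge0$, $z^\pm$ and $\vartheta$ are predictable, the measure $F_t''$ is singular with respect to $F_t'$, and
$$
\frac1{L_t}\le z_t^\pm\le1,\qquad A_t:=a_t^++a_t^-\le L_t,\qquad|\vartheta(t,x)|\le L_t,\qquad\int(|x|^{\beta''}\wedge1)\,F_t''(dx)\le L_t .
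$$

When $\beta<1$ the jumps are summable. With $b_t'=b_t-\int_{|x|\le1}xF_t(dx)$, we then have
$$
X_t=X_t'+\sum_{s\le t}\Delta X_s,\qquad X_t'=X_0+\int_0^tb_s'\,ds+\int_0^t\sigma_s\,dW_s .
$$

**Assumption 2.** Assumption 1 holds with $\beta<1$, and
$$
\sigma_t=\sigma_0+\int_0^t\tilde b_s\,ds+\int_0^t\tilde\sigma_s\,dW_s+N_t+\sum_{s\le t}\Delta\sigma_s1_{\{|\Delta\sigma_s|>1\}}, \tag{1}
$$
where $N$ is a local martingale orthogonal to $W$. The process $[N,N]_t+\sum_{s\le t}1_{\{|\Delta\sigma_s|>1\}}$ has compensator $\int_0^tn_s\,ds$. The processes $\tilde b_t$ and $n_t$ are locally bounded, and $\tilde\sigma$ and $b'$ are càdlàg.

## 3. The two tests

### 3.1. The hypotheses

Put $\bar A=\int_0^TA_s\,ds$ and
$$
\Omega^W=\Big\{\int_0^T\sigma_s^2\,ds>0\Big\},\qquad\Omega^{noW}=\Omega\setminus\Omega^W,\qquad\Omega^{i\beta}=\{\bar A>0\}.
$$
Consider critical regions $C_n$ for a null hypothesis $\Omega_0$ against an alternative $\Omega_1$. Their asymptotic level is the supremum of $\limsup_n\mathbb P(C_n\mid E)$ over events $E\subset\Omega_0$ of positive probability. Their asymptotic power is the infimum of $\liminf_n\mathbb P(C_n\mid E)$ over events $E\subset\Omega_1$ of positive probability.

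### 3.2. Counts and truncated powers

With $\Delta_i^nX=X_{i\Delta_n}-X_{(i-1)\Delta_n}$, let
$$
U(u,\Delta_n)=\sum_{i=1}^{[T/\Delta_n]}1_{\{|\Delta_i^nX|>u\}},\qquad B(q,u,\Delta_n)=\sum_{i=1}^{[T/\Delta_n]}|\Delta_i^nX|^q\,1_{\{|\Delta_i^nX|\le u\}}.
$$
Throughout the paper, the truncation levels $u_n$ satisfy
$$
u_n/\Delta_n^{\rho_-}\to0,\qquad u_n/\Delta_n^{\rho_+}\to\infty,\qquad\text{where }0\le\rho_-<\rho_+<\tfrac12. \tag{2}
$$
Let $Z,Z'$ be independent $\mathcal N(0,1)$ variables. Define $m_q=\mathbb E|Z|^q$ and $m_{k,p}=\mathbb E(|Z|^p|Z+\sqrt{k-1}\,Z'|^p)$, and let $\mathbb P(Z>z_a)=a$ for $a\in(0,1)$. When a denominator below vanishes, or a variance estimate is not positive, any convention may be used.

### 3.3. Testing when Brownian motion is present under the null

Fix $p\in(1,2)$ and an integer $k\ge2$. The statistic and its variance estimate are
$$
S_n=\frac{B(p,u_n,\Delta_n)}{B(p,u_n,k\Delta_n)},\qquad V_n=N(p,k)\,\frac{B(2p,u_n,\Delta_n)}{B(p,u_n,\Delta_n)^2},
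$$
where
$$
N(p,k)=\frac{k^{2-p}}{m_{2p}}\Big((1+k)m_{2p}+(k-1)m_p^2-2k^{1-p/2}m_{k,p}\Big).
$$

**Theorem 1.** *Under Assumption 1, $S_n\to k^{1-p/2}$ in probability on $\Omega^W$. If also $p>\beta$ and $\rho_+\le\frac{p-1}p$, then $S_n\to1$ in probability on $\Omega^{noW}\cap\Omega^{i\beta}$.*

**Theorem 2.** *Under Assumption 2, if $\rho_-\ge\frac{p-1}{2p-2\beta}$, then $(S_n-k^{1-p/2})/\sqrt{V_n}$ converges stably in law to $\mathcal N(0,1)$ in restriction to $\Omega^W$.*

**Theorem 3.** *Under Assumption 2, let $\frac{p-1}{2p-2\beta}\le\rho_-<\rho_+\le\frac{p-1}p$. For testing $\Omega^W$ against $\Omega^{noW}\cap\Omega^{i\beta}$, the regions $\{S_n<k^{1-p/2}-z_a\sqrt{V_n}\}$ have asymptotic level $a$ and asymptotic power $1$.*

### 3.4. Testing when Brownian motion is absent under the null

Fix $\gamma>1$. Omitting the argument $\Delta_n$, set
$$
S_n'=\frac{B(2,\gamma u_n)\,U(u_n)}{B(2,u_n)\,U(\gamma u_n)},\qquad V_n'=\gamma^4\Big(\Lambda_n(u_n)+\Big(1-\frac2{\gamma^2}\Big)\Lambda_n(\gamma u_n)\Big),
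$$
where $\Lambda_n(v)=B(4,v)/B(2,v)^2+1/U(v)$.

**Theorem 4.** *Under Assumption 1, $S_n'$ converges in probability to $\gamma^2$ on $\Omega^{noW}\cap\Omega^{i\beta}$, and to $\gamma^\beta$ on $\Omega^W\cap\Omega^{i\beta}$.*

**Theorem 5.** *Let Assumption 1 hold, with*
$$
\beta'<\frac\beta2,\qquad\rho_+<\frac1{2+\beta}\wedge\frac{2-\beta}{\beta(4-\beta)}. \tag{3}
$$
*Then $(S_n'-\gamma^2)/\sqrt{V_n'}$ converges stably in law to $\mathcal N(0,1)$ in restriction to $\Omega^{noW}\cap\Omega^{i\beta}$.*

**Theorem 6.** *Let Assumption 1 and (3) hold. For testing $\Omega^{noW}\cap\Omega^{i\beta}$ against $\Omega^W\cap\Omega^{i\beta}$, the regions $\{S_n'<\gamma^2-z_a\sqrt{V_n'}\}$ have asymptotic level $a$ and asymptotic power $1$.*

**Remark 1.** Each theorem contains the one with the same number in [2]. Theorems 5 and 6 there require
$$
\beta'<\frac\beta2,\qquad\beta''<\frac\beta{2+\beta},\qquad\rho_+<\frac1{2+\beta}\wedge\frac2{5\beta}\wedge\frac{2-\beta}{3\beta}.
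$$
The condition on $\beta''$ is not needed here. For $\beta\le1$ both bounds on $\rho_+$ equal $\frac1{2+\beta}$. For $\beta>1$ the bound in (3) is $\frac{2-\beta}{\beta(4-\beta)}$, which exceeds $\frac{2-\beta}{3\beta}$.

## 4. Technical results

We write $\Delta$, $u$ and $\Delta_iX$ for $\Delta_n$, $u_n$ and $\Delta_i^nX$, while $\Delta X_s$ still denotes a jump. Put
$$
t_i=i\Delta,\qquad I_i=(t_{i-1},t_i],\qquad\ell=2\log(1/\Delta).
$$
The index $i$ runs from $1$ to $[T/\Delta]$, $n$ is large, and $K$ is a constant which may vary. Condition (2) is unaffected when $\Delta$ is replaced by $k\Delta$, or $u$ by $\gamma u$, so all results below also apply after these replacements.

By the usual stopping argument [13, Section 4.4.1], we may assume that $b,\sigma,L$ are bounded and, under Assumption 2, that $b',\tilde b,\tilde\sigma,n_t$ are bounded too. The last sum in (1) can then be compensated and absorbed into $N$ and the drift. Thus, under Assumption 2,
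$$
\sigma_t=\sigma_0+\int_0^t\tilde b_s\,ds+\int_0^t\tilde\sigma_s\,dW_s+N_t,\qquad\langle N,W\rangle=0,\qquad d\langle N\rangle_t\le K\,dt. \tag{4}
$$
In particular $\mathbb E(\sigma_t-\sigma_s)^2\le K|t-s|$ on $[0,T]$.

Increasing $\beta'$ slightly preserves Assumption 1 and (3), so we take $\beta'>0$. The only property of $F_t$ that we use is
$$
\big|F_t(|x|>v)-A_tv^{-\beta}\big|\le Kv^{-\beta'},\qquad0<v\le1. \tag{5}
$$
Indeed, the cutoffs $z_t^\pm$ change the tail by at most $K$, the term containing $\vartheta$ by at most $Kv^{-\beta'}$, and $F_t''$ by at most $Kv^{-\beta''}$. Integrating the tail gives
$$
\int(|x|\wedge v)^q\,F_t(dx)\le Kv^{q-\beta},\qquad q>\beta,\quad0<v\le1. \tag{6}
$$

Besides Itô's formula and isometry, we use three textbook facts.

**(M)** For $1\le q\le2$, a martingale starting at $0$ which is purely discontinuous, or indexed by the integers, satisfies $\mathbb E|M_t|^q\le K\,\mathbb E\sum_{s\le t}|\Delta M_s|^q$. This is the Burkholder–Davis–Gundy inequality followed by the subadditivity of $x^{q/2}$.

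**(R)** If $\zeta\in L^2$ is measurable with respect to $\mathcal F_s$ and the increments of $W$ on $[s,t]$, then $\zeta=\mathbb E(\zeta\mid\mathcal F_s)+\int_s^tH\,dW$ for a square-integrable predictable $H$. This is Itô's representation theorem.

**(S)** Write $Y_n\Rightarrow\mathcal{MN}(V)$ when $Y_n$ converges stably in law to $\sqrt V Z$, with $Z$ independent of $\mathcal F$. This holds if and only if $\mathbb E(\zeta e^{\mathrm i\theta Y_n})\to\mathbb E(\zeta e^{-\theta^2V/2})$ for all real $\theta$ and bounded variables $\zeta$. The convergence then holds jointly with any sequence converging in probability [13, Section 2.2.1].

### 4.1. Central limit theorems for two auxiliary sums

By (S), to prove $Y_n\Rightarrow\mathcal{MN}(V)$ it suffices to find, for each $\theta$, uniformly bounded variables $Z_n,\Phi_n$ such that
$$
e^{\mathrm i\theta Y_n}=Z_n\Phi_n,\qquad Z_n\to1\text{ weakly in }L^2,\qquad\Phi_n\xrightarrow{\ \mathbb P\ }e^{-\theta^2V/2}. \tag{7}
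$$
Indeed, we then have $\mathbb E(\zeta e^{\mathrm i\theta Y_n})=\mathbb E(\zeta e^{-\theta^2V/2}Z_n)+o(1)$.

The first sum is taken over the jumps. Set
$$
g_0(x)=1_{\{|x|>1\}},\qquad g_q(x)=|x|^q1_{\{|x|\le1\}}\quad(q>\beta),\qquad\lambda(g)=\int_0^\infty g(x)\,\frac{\beta\,dx}{x^{1+\beta}}.
$$
Write $g^{(c)}(x)=g(x/c)$ for $c>0$. Then $\lambda(g_0)=1$, $\lambda(g_q)=\frac\beta{q-\beta}$ and $\lambda(g^{(c)})=c^{-\beta}\lambda(g)$. The linear span $\mathcal G$ of all the $g_0^{(c)}$ and $g_q^{(c)}$ consists of bounded functions and is closed under products. For $g\in\mathcal G$, uniformly in $(\omega,t)$,
$$
\int g(x/u)\,F_t(dx)=A_t\,u^{-\beta}\lambda(g)+O(u^{-\beta'}). \tag{8}
$$
This follows from (5), since $g_q(x)=\int_0^1qv^{q-1}g_0(x/v)\,dv-g_0(x)$. Define
$$
D_n(g)=\sum_{s\le T}g(\Delta X_s/u),\qquad Y_n(g)=u^{\beta/2}\int_0^T\!\!\int g(x/u)\,(\mu-\nu)(ds,dx).
$$

**Lemma 1.** *For $g\in\mathcal G$ we have $Y_n(g)\Rightarrow\mathcal{MN}(\bar A\lambda(g^2))$ and*
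$$
u^\beta D_n(g)=\bar A\lambda(g)+u^{\beta/2}Y_n(g)+O(u^{\beta-\beta'}).
$$

*Proof.* The expansion is (8) integrated in time. Let $h_n(x)=u^{\beta/2}g(x/u)$ and
$$
M_t=\int_0^t\!\!\int h_n\,d(\mu-\nu),\qquad\Psi_t=\int_0^t\!\!\int(e^{\mathrm i\theta h_n}-1-\mathrm i\theta h_n)\,d\nu .
$$
We have $\sup|h_n|\to0$. Hence (8), applied to $g^2$, gives $|\Psi_t|\le K$ for $t\le T$ and $\Psi_T\to-\theta^2\bar A\lambda(g^2)/2$. By Itô's formula, the bounded process $\mathcal E_t=\exp(\mathrm i\theta M_t-\Psi_t)$ satisfies
$$
\mathcal E_T-1=\int_0^T\!\!\int\mathcal E_{s-}\big(e^{\mathrm i\theta h_n(x)}-1\big)\,(\mu-\nu)(ds,dx).
$$
The integrands are bounded in $L^2(\mathbb P\otimes\nu)$ and tend to $0$ uniformly. They therefore tend to $0$ weakly, as one sees by testing against the dense subspace $L^1\cap L^2$. Stochastic integration is an isometry, so it preserves weak convergence. Thus (7) holds with $Z_n=\mathcal E_T$ and $\Phi_n=e^{\Psi_T}$. ∎

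The second sum is taken over blocks of $k$ increments. Let $s_j=jk\Delta$. For $1\le j\le[T/(k\Delta)]$, let $\xi_j\in\mathbb R^k$ be the standard Gaussian vector of the $\Delta_iW/\sqrt\Delta$ with $I_i\subset(s_{j-1},s_j]$. Put
$$
f(x)=\sum_{l=1}^k|x_l|^p-k^{1-p/2}\Big|\sum_{l=1}^kx_l\Big|^p,\qquad\widetilde Y_n=\sqrt\Delta\sum_j|\sigma_{s_{j-1}}|^pf(\xi_j).
$$
The function $f$ is even, and $\mathbb Ef(\xi_1)=0$. Expanding the variance,
$$
\mathbb Ef(\xi_1)^2=(k+k^2)(m_{2p}-m_p^2)-2k^{2-p/2}(m_{k,p}-k^{p/2}m_p^2)=k^{p-1}m_{2p}N(p,k).
$$
As $f$ is continuous and not identically zero, $N(p,k)>0$.

**Lemma 2.** *We have $\widetilde Y_n\Rightarrow\mathcal{MN}(\widetilde V)$, where $\widetilde V=k^{p-2}m_{2p}N(p,k)\int_0^T|\sigma_s|^{2p}ds$.*

*Proof.* Let $\chi_j=\sqrt\Delta\,|\sigma_{s_{j-1}}|^pf(\xi_j)$. Uniformly in $j$ and $\omega$,
$$
\phi_j:=\mathbb E(e^{\mathrm i\theta\chi_j}\mid\mathcal F_{s_{j-1}})=1-\tfrac12\theta^2\Delta\,|\sigma_{s_{j-1}}|^{2p}\,\mathbb Ef(\xi_1)^2+O(\Delta^{3/2}).
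$$
So $\Phi_n=\prod_j\phi_j\to e^{-\theta^2\widetilde V/2}$, and the partial products of $Z_n=\prod_j(e^{\mathrm i\theta\chi_j}/\phi_j)$ form a martingale bounded by $K$. Its $j$th increment $d_j$ depends only on $\mathcal F_{s_{j-1}}$ and $\xi_j$, is even in $\xi_j$, and satisfies $\|d_j\|_2\le K\sqrt\Delta$.

By (R), $Z_n-1$ lies in the closed span of the variables $\zeta=1_E(W_t-W_s)$, with $s<t$ and $E\in\mathcal F_s$. It is therefore enough to test weak convergence against these. We have $\mathbb E(d_j\zeta)=0$ if block $j$ is disjoint from $(s,t]$, by the martingale property. The same holds if it is contained in $(s,t]$, by parity. At most two blocks remain, so $\mathbb E((Z_n-1)\zeta)=O(\sqrt\Delta)$ and (7) holds. ∎

### 4.2. The behavior of $U$ and $B$ when the jumps dominate

For a level $w\in[\sqrt\Delta,1]$, decompose
$$
\Delta_iX=J_i+c_i+r_i .
$$
Here $J_i$ is the sum of the jumps in $I_i$ of absolute size larger than $w$, and $Q_i$ will denote their number. The other two terms are
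$$
c_i=\int_{I_i}\sigma_s\,dW_s,\qquad r_i=\int_{I_i}b_s^w\,ds+\int_{I_i}\int_{|x|\le w}x\,(\mu-\nu)(ds,dx),
$$
where $b_s^w=b_s-\int_{w<|x|\le1}xF_s(dx)$. Put $\delta=\beta^2/4$, so that $\beta-1<\delta<\beta/2$. By (6),
$$
|b_s^w|\le K+w^{-\delta}\int_{|x|\le1}|x|^{1+\delta}F_s(dx)\le Kw^{-\delta}. \tag{9}
$$

**Lemma 3.** *For $\sqrt\Delta\le w\le1$ and $\beta\vee1<q\le2$:*

(a) $\mathbb P(\max_i|c_i+r_i|>\ell w)\le K\Delta$;

(b) $\mathbb E\sum_i|r_i|^q\le K(w^{q-\beta}+\Delta^{q-1}w^{-\delta q})$;

(c) $\mathbb E\sum_iQ_i(Q_i-1)\le K\Delta w^{-2\beta}$.

*Proof.* (a) Let $R$ be $X-X_0$ with the jumps larger than $w$ removed, so that $\Delta_iR=c_i+r_i$. For $\theta=\pm1/w$, Itô's formula shows that $\exp(\theta R_t-\int_0^t\psi_s\,ds)$ is a positive local martingale, hence a supermartingale, where
$$
\psi_s=\theta b_s^w+\tfrac12\theta^2\sigma_s^2+\int_{|x|\le w}(e^{\theta x}-1-\theta x)F_s(dx)\le\frac K{w^2}\le\frac K\Delta .
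$$
Thus $\mathbb Ee^{\theta\Delta_iR}\le K$ and $\mathbb P(|\Delta_iR|>\ell w)\le Ke^{-\ell}=K\Delta^2$. Now sum over $i$.

(b) Use (9) for the drift, and (M) and (6) for the martingale.

(c) The process $Q(t)$ counting the jumps larger than $w$ in $(t_{i-1},t]$ has intensity at most $Kw^{-\beta}$. Hence
$$
\mathbb E\,Q_i(Q_i-1)=2\,\mathbb E\int_{I_i}Q(t-)\,dQ(t)\le K\Delta^2w^{-2\beta}.\qquad∎
$$

The proof of (a), with $w=\sqrt\Delta$, also applies to any continuous Itô process $Y$ with bounded coefficients. It gives
$$
\mathbb P\big(\max_i|\Delta_iY|>\ell\sqrt\Delta\big)\le K\Delta. \tag{10}
$$

We now compare $D_n(g)$ with its observable counterpart $G_n(g)=\sum_ig(\Delta_iX/u)$. Note that $G_n(g_0)=U(u,\Delta)$ and $G_n(g_q)=u^{-q}B(q,u,\Delta)$.

**Proposition 1.** *Let $q>\beta\vee1$ and $\bar q=q\wedge2$, and let $0<\kappa<1\wedge(\bar q-\beta)$. Let $w=w_n$ satisfy $w\ge\sqrt\Delta$ and $\ell w\le u/2$, and put*
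$$
\varepsilon_n=\ell^q(w/u)^\kappa+u^{\beta-\beta'}+\Delta u^\beta w^{-2\beta}+\Delta^{\bar q-1}u^{\beta-\bar q}w^{-\delta\bar q}.
$$
*Then $u^\beta(G_n(g)-D_n(g))=O_P(\varepsilon_n)$, on $\Omega$ for $g=g_0$ and on $\Omega^{noW}$ for $g=g_q$.*

*Proof.* We work on the event $\{\max_i|c_i+r_i|\le\ell w\}$, whose probability tends to one. When $g=g_q$ we may also suppose that all the $c_i$ vanish, since this holds almost surely on $\Omega^{noW}$. For $K$ large enough, define
$$
\varphi(x)=1_{\{u-\ell w<|x|\le u+\ell w\}}+K\ell^q(w/u)^\kappa g_{q-\kappa}(x/u).
$$
We claim that, for every $i$,
$$
\Big|g(\Delta_iX/u)-\sum_{s\in I_i}g(\Delta X_s/u)\Big|\le\sum_{s\in I_i}\varphi(\Delta X_s)+Q_i(Q_i-1)+|r_i/u|^{\bar q}. \tag{11}
$$
For $|x|\le w$ we have $g(x/u)\le|x/u|^q\le\varphi(x)$, which accounts for the small jumps. It remains to compare $g(\Delta_iX/u)$ with the sum over the $Q_i$ other jumps.

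- If $Q_i=0$, then $|\Delta_iX|\le u/2$. So $g(\Delta_iX/u)$ is $0$ for $g=g_0$, and is $|r_i/u|^q\le|r_i/u|^{\bar q}$ for $g=g_q$.
- If $Q_i\ge2$, the difference is at most $Q_i\le Q_i(Q_i-1)$, because $0\le g\le1$.
- If $Q_i=1$, then $\Delta_iX=x+y$, where $x$ is the jump, $|x|>w$ and $|y|\le\ell w$. We check that $|g((x+y)/u)-g(x/u)|\le\varphi(x)$. This is clear if $u-\ell w<|x|\le u+\ell w$. Otherwise $|x|$ and $|x+y|$ are both at most $u$ or both larger than $u$. The difference then vanishes unless $g=g_q$ and both are at most $u$. In that case we use
$$
\big||x+y|^q-|x|^q\big|\le q\,\ell w\,\big((1+\ell)|x|\big)^{q-1}\le K\ell^qw^\kappa|x|^{q-\kappa}.
$$

This proves (11). By (5) and (6),
$$
u^\beta\int\varphi\,dF_t\le K\big(\ell w/u+u^{\beta-\beta'}+\ell^q(w/u)^\kappa\big).
$$
Together with Lemma 3(b), (c), this shows that the right side of (11), summed over $i$, has expectation at most $Ku^{-\beta}\varepsilon_n$. Finally, the jumps between the last observation and $T$ contribute to $D_n(g)$ an amount whose expectation is at most $K\Delta u^{-\beta}\le K\Delta w^{-2\beta}\le Ku^{-\beta}\varepsilon_n$. ∎

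**Proposition 2.** *Under Assumption 1:*

(a) *$u^\beta U(u,\Delta)\to\bar A$ in probability.*

(b) *If $q>\beta\vee1$ and $\rho_+\le\frac{q-1}q$, then $u^{\beta-q}B(q,u,\Delta)\to\frac\beta{q-\beta}\bar A$ in probability on $\Omega^{noW}$. The condition on $\rho_+$ is automatic for $q\ge2$.*

(c) *If (3) holds, then for $g\in\{g_0,g_2,g_0^{(\gamma)},g_2^{(\gamma)}\}$ we have, on $\Omega^{noW}$,*
$$
u^\beta G_n(g)=\bar A\lambda(g)+u^{\beta/2}\big(Y_n(g)+o_P(1)\big).
$$

*Proof.* By Lemma 1 and Proposition 1, we only have to choose $w$ so that $\varepsilon_n\to0$ for (a) and (b), and $\varepsilon_n=o(u^{\beta/2})$ for (c). We take $q=2$ in (a) and (c). The functions $g^{(\gamma)}$ are covered by replacing $u$ with $\gamma u$.

For (a) and (b), let $w=u\Delta^\eta$ with $0<\eta<\frac12-\rho_+$. This level is admissible, and the first two terms of $\varepsilon_n$ tend to $0$. Since $u\ge\Delta^{(\bar q-1)/\bar q}\ge\sqrt\Delta$, the other two are at most
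$$
\Delta^{1-\beta/2-2\beta\eta}\qquad\text{and}\qquad\Delta^{(\bar q-1)(\beta-\delta\bar q)/\bar q-\delta\bar q\eta}.
$$
As $\delta\bar q<\beta<2$, both exponents are positive for small $\eta$.

For (c), let $w=\Delta^{1/(2\bar\beta)}$ with $\bar\beta=\beta\vee1$. As $\kappa\uparrow1\wedge(2-\beta)$, the ratio $\kappa/(\bar\beta(2\kappa+\beta))$ tends to the bound on $\rho_+$ in (3). We can therefore fix $\kappa$ with
$$
\frac\kappa{2\bar\beta}>\rho_+\Big(\kappa+\frac\beta2\Big).
$$
The first term of $\varepsilon_n$ is then $o(u^{\beta/2})$; in particular $\ell w/u\to0$, so $w$ is admissible. The second term is $o(u^{\beta/2})$ because $\beta'<\beta/2$. The third is at most $u^\beta$. Since $\Delta\le w^2$ and $2\delta<\beta$, the fourth is at most $(w/u)^{2-\beta}$, which is smaller than the first. ∎

### 4.3. The behavior of $B$ when the Brownian motion dominates

Let $x_i=\Delta_iX\,1_{\{|\Delta_iX|\le u\}}$. The truncation is handled by the inequality
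$$
\big|(c+y)1_{\{|c+y|\le u\}}-c\big|\le2(|y|\wedge u)\qquad\text{if }|c|\le u/2. \tag{12}
$$
Indeed, the left side is $|y|\le3u/2$ when $|c+y|\le u$, and is $|c|\le u/2<|y|$ otherwise. By (10) and (2), with probability tending to one we may apply (12) for all $i$ with $c=c_i$, or, if $\beta<1$, with $c=\Delta_iX'$.

**Lemma 4.** (a) *Under Assumption 1, for $1\le q\le2$,*
$$
\Delta^{1-q/2}B(q,u,\Delta)\xrightarrow{\ \mathbb P\ }m_q\int_0^T|\sigma_s|^q\,ds. \tag{13}
$$
(b) *Under the hypotheses of Theorem 2, (13) also holds for $q=2p$, and*
$$
\Delta^{(1-p)/2}\Big(B(p,u,\Delta)-\sum_i|\Delta_iX'|^p\Big)\xrightarrow{\ \mathbb P\ }0. \tag{14}
$$

*Proof.* The variable $\Delta^{1-q/2}\sum_i|\sigma_{t_{i-1}}\Delta_iW|^q$ is a Riemann sum for the limit in (13), plus a martingale with variance $O(\Delta)$. By Minkowski's inequality, (13) therefore follows from
$$
\Delta^{1-q/2}\sum_i|x_i-\sigma_{t_{i-1}}\Delta_iW|^q\xrightarrow{\ \mathbb P\ }0. \tag{15}
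$$

(a) By Hölder's inequality it suffices to prove (15) for $q=2$. The Itô isometry and dominated convergence give $\mathbb E\sum_i(c_i-\sigma_{t_{i-1}}\Delta_iW)^2\to0$. Take $w=u$ in the decomposition of Section 4.2. By (12), with probability tending to one, $\sum_i(x_i-c_i)^2\le4\sum_i(u^2Q_i+r_i^2)$. By (5) and Lemma 3(b), the last sum has expectation at most $K(u^{2-\beta}+\Delta u^{-2\delta})\to0$.

(b) The hypothesis on $\rho_-$ gives
$$
\Delta^{(1-p)/2}u^{p-\beta}\to0. \tag{16}
$$
Put $e_i=x_i-\Delta_iX'$ and $v_i=\Delta_iX'-\sigma_{t_{i-1}}\Delta_iW$. By (12), with probability tending to one, each $|e_i|$ is bounded both by $2u$ and by $2\sum_{s\in I_i}(|\Delta X_s|\wedge u)$. So (6), used with exponent $1>\beta$, yields
$$
\sum_i|e_i|^q=O_P(u^{q-\beta})\qquad\text{for every }q\ge1 .
$$
Also $\mathbb E\sum_iv_i^2\le K\Delta$ by (4), and $\max_i|v_i|=O_P(\ell\sqrt\Delta)$ by (10). For $q=2p$, the left side of (15) is therefore $O_P(\Delta^{1-p}u^{2p-\beta}+\ell^{2p-2}\Delta)$, which tends to $0$ by (16).

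Finally, the left side of (14) is bounded in absolute value by
$$
K\Delta^{(1-p)/2}\sum_i\big(|e_i|^p+|\Delta_iX'|^{p-1}|e_i|\big)=O_P\big(\Delta^{(1-p)/2}u^{p-\beta}+\ell^{p-1}u^{1-\beta}\big).
$$
This tends to $0$ by (16) and because $\rho_->0$. ∎

**Lemma 5.** *Under the hypotheses of Theorem 2,*
$$
\Delta^{(1-p)/2}\big(B(p,u,\Delta)-k^{1-p/2}B(p,u,k\Delta)\big)=\widetilde Y_n+o_P(1).
$$

*Proof.* Write the vector of the $\Delta_iX'/\sqrt\Delta$ in block $j$ as $\sigma_{s_{j-1}}\xi_j+y_j$. By (4), $\mathbb E|y_j|^2\le K\Delta$. Apply (14) at both frequencies. The fewer than $k$ increments after the last block contribute $O_P(\sqrt\Delta)$, so the left side of the claim equals
$$
\sqrt\Delta\sum_jf(\sigma_{s_{j-1}}\xi_j+y_j)+o_P(1).
$$
Since $\nabla f$ is Hölder of order $p-1$, we have $|f(x+y)-f(x)-\nabla f(x)\cdot y|\le K|y|^p$. Moreover $\sqrt\Delta\sum_j\mathbb E|y_j|^p\le K\Delta^{(p-1)/2}\to0$. As $f(\sigma x)=|\sigma|^pf(x)$, it remains to show that
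$$
\sqrt\Delta\sum_j\Gamma_j\cdot y_j\xrightarrow{\ \mathbb P\ }0,\qquad\text{where }\Gamma_j=\nabla f(\sigma_{s_{j-1}}\xi_j). \tag{17}
$$
The vector $\Gamma_j$ is odd in $\xi_j$, and its moments of every order are uniformly bounded.

Split $y_j=y_j'+y_j''$ by freezing the coefficients at $s=s_{j-1}$. That is, the component of $y_j'$ corresponding to $I_i$ is
$$
\frac1{\sqrt\Delta}\Big(b_s'\Delta+\tilde\sigma_s\int_{I_i}(W_t-W_s)\,dW_t+\int_{I_i}(N_t-N_s)\,dW_t\Big). \tag{18}
$$
By (4), the Itô isometry and dominated convergence,
$$
\sum_j\mathbb E|y_j''|^2\le K\Delta+K\sum_j\mathbb E\int_{s_{j-1}}^{s_j}\big(|b_t'-b_{s_{j-1}}'|^2+|\tilde\sigma_t-\tilde\sigma_{s_{j-1}}|^2\big)\,dt\to0 .
$$
By the Cauchy–Schwarz inequality, the contribution of the $y_j''$ to (17) tends to $0$ in $L^1$.

Next, $\mathbb E(\Gamma_j\cdot y_j'\mid\mathcal F_s)=0$. For the first two terms of (18) this holds by parity, since they are even in the path $W-W_s$. The third integral is an $L^2$ limit of sums of terms $(N_t-N_s)(W_{t'}-W_t)$ with $s\le t<t'\le s_j$. Applying (R) to $\Gamma_j(W_{t'}-W_t)$ and using $\langle N,W\rangle=0$, we get
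$$
\mathbb E\big(\Gamma_j(W_{t'}-W_t)(N_t-N_s)\mid\mathcal F_s\big)=0 .
$$
Thus the $\Gamma_j\cdot y_j'$ are martingale differences. Since $\|y_j'\|_2\le K\sqrt\Delta$, fact (M) and Hölder's inequality give
$$
\mathbb E\Big|\sqrt\Delta\sum_j\Gamma_j\cdot y_j'\Big|^{3/2}\le K\Delta^{3/4}\sum_j\big(\|\Gamma_j\|_6\,\|y_j'\|_2\big)^{3/2}\le K\sqrt\Delta .
$$
This proves (17). ∎

### 4.4. Proof of the theorems

*Theorems 1 and 4.* On $\Omega^W$, (13) at the two frequencies gives $S_n\to k^{1-p/2}$. On $\Omega^{noW}\cap\Omega^{i\beta}$, Proposition 2(b) with $q=p$ gives $S_n\to1$.

By Proposition 2(a), $U(u)/U(\gamma u)\to\gamma^\beta$ on $\Omega^{i\beta}$. The ratio $B(2,\gamma u)/B(2,u)$ tends to $1$ on $\Omega^W$ by (13), and to $\gamma^{2-\beta}$ on $\Omega^{noW}\cap\Omega^{i\beta}$ by Proposition 2(b). Multiplying gives the limits of $S_n'$.

*Theorem 2.* Let $\Pi=k^{p/2-1}m_p\int_0^T|\sigma_s|^pds$, which is the limit of $\Delta^{1-p/2}B(p,u,k\Delta)$. On $\Omega^W$ both $\Pi$ and $\widetilde V$ are positive, and Lemmas 4 and 5 give
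$$
\frac{S_n-k^{1-p/2}}{\sqrt\Delta}=\frac{\widetilde Y_n+o_P(1)}{\Pi+o_P(1)},\qquad\frac{V_n}\Delta\xrightarrow{\ \mathbb P\ }\frac{\widetilde V}{\Pi^2}.
$$
The result follows from Lemma 2 and (S).

*Theorem 5.* We work on $\Omega^{noW}\cap\Omega^{i\beta}$. By definition,
$$
\frac{S_n'}{\gamma^2}=\frac{G_n(g_2^{(\gamma)})\,G_n(g_0)}{G_n(g_2)\,G_n(g_0^{(\gamma)})}.
$$
Insert Proposition 2(c) and expand to first order. Since $Y_n$ is linear,
$$
\frac{S_n'-\gamma^2}{u^{\beta/2}}=\frac{\gamma^2}{\bar A}\,Y_n\big(h-\gamma^\beta h^{(\gamma)}\big)+o_P(1),\qquad\text{where }h=g_0-\frac{2-\beta}\beta\,g_2 .
$$
Put $\tau=\lambda(h^2)=1+\frac{(2-\beta)^2}{\beta(4-\beta)}$. Integrating separately over $(0,1]$, $(1,\gamma]$ and $(\gamma,\infty)$,
$$
\lambda(hh^{(\gamma)})=\gamma^{-2}(\tau-1)-\gamma^{-2}(\gamma^{2-\beta}-1)+\gamma^{-\beta}=\gamma^{-2}\tau .
$$
By Lemma 1, $(S_n'-\gamma^2)/u^{\beta/2}\Rightarrow\mathcal{MN}(V')$ on our set, where
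$$
V'=\gamma^4\tau\,(1+\gamma^\beta-2\gamma^{\beta-2})/\bar A .
$$
This is positive, since $\gamma^{\beta-2}<1<\gamma^\beta$. Proposition 2(a), and (b) with $q=2$ and $q=4$, give $u^{-\beta}\Lambda_n(u)\to\tau/\bar A$ and $u^{-\beta}\Lambda_n(\gamma u)\to\gamma^\beta\tau/\bar A$ in probability. Hence $u^{-\beta}V_n'\to V'$ in probability, and (S) completes the proof.

*Theorems 3 and 6.* By Theorems 2 and 5, the probability of rejection, conditional on any event of positive probability contained in the null hypothesis, tends to $a$. By Theorems 1 and 4, each statistic converges under its alternative to a limit strictly below its null value. The power is therefore $1$ provided that, under the alternative, the variance estimate tends to $0$ and is positive with probability tending to one.

On $\Omega^{noW}\cap\Omega^{i\beta}$, Proposition 2(b) shows that, with probability tending to one,
$$
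0<V_n\le N(p,k)\,\frac{u^p}{B(p,u,\Delta)}=O_P(u^\beta).
$$
On $\Omega^W\cap\Omega^{i\beta}$, (13) gives $B(4,u)/B(2,u)^2\le u^2/B(2,u)=o_P(u^\beta)$, and likewise at level $\gamma u$. By Proposition 2(a),
$$
u^{-\beta}V_n'\xrightarrow{\ \mathbb P\ }\gamma^4(1+\gamma^\beta-2\gamma^{\beta-2})/\bar A>0
$$
on this set. Both tests thus have asymptotic power $1$. ∎
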